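# Waldhausen approximation for quasicategories by lifting cocones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiore proved that an exact functor of Waldhausen quasicategories induces a levelwise equivalence of $K$-theory spectra if it satisfies Waldhausen's two approximation axioms and a colimit hypothesis. We give a short proof, which also shows that the colimit hypothesis is redundant and that the functor is itself an equivalence. One pushout shows that every morphism is a cofibration. One outer horn shows that the functor, once made an isofibration, is a trivial fibration. The lifting lemma behind the second step also gives Fiore's Pre-Approximation Theorem.

## 1. Introduction

For a quasicategory $\mathcal A$, write $h\mathcal A$ for its homotopy category and $\mathcal A^\simeq$ for its maximal Kan subcomplex. Consider the following conditions on a functor $F\colon\mathcal A\to\mathcal B$.

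- **(App 1)** $F$ reflects equivalences.
- **(Pre-App 2)** Every morphism $Fa\to b$ factors in $h\mathcal B$ as $w\circ Ff$, where $f\colon a\to a'$ is a morphism of $\mathcal A$ and $w\colon Fa'\to b$ is invertible.
- **(App 2)** The same holds with $f$ a cofibration. (Here $\mathcal A$ is a Waldhausen quasicategory.)
- **(Col)** For every connected finite poset $P$, every diagram $NP\to\mathcal A^\simeq$ has a colimit in $\mathcal A$, and $F$ preserves it.

Fiore's main theorem states that an exact functor satisfying (App 1), (App 2) and (Col) induces a levelwise weak equivalence of $K$-theory spectra [Fi, §1, Theorem 4.6, Remark 4.7]. We prove a stronger statement, without assuming (Col).

**Theorem A.** *Let $F\colon\mathcal A\to\mathcal B$ be an exact functor of Waldhausen quasicategories satisfying (App 1) and (App 2). Then:*

1. *Every morphism of $\mathcal A$ and of $\mathcal B$ is a cofibration.*
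2. *$F$ is an equivalence of quasicategories.*
3. *$F^\simeq$ and all $(S_nF)^\simeq$ are homotopy equivalences, and $\mathbf K(F)$ is a levelwise weak equivalence.*

Conversely, (1) and (2) imply (App 1) and (App 2) at once. So Theorem A determines exactly which exact functors satisfy the two axioms.

We also reprove Fiore's main technical result [Fi, Theorem 4.1], which involves no Waldhausen structure.

**Theorem B (Pre-Approximation).** *Let $F\colon\mathcal A\to\mathcal B$ be a functor of quasicategories satisfying (App 1), (Pre-App 2) and (Col). Suppose $h(F^\simeq)$ is full and essentially surjective. Then $F^\simeq$ is a homotopy equivalence.*

### Previous results

The Approximation Theorem for ordinary Waldhausen categories is due to Waldhausen [Wa, Theorem 1.6.7]. Schlichting replaced its cylinder functor by factorizations [Sc, Appendix A]. Blumberg–Mandell [BM] and Cisinski [C1] showed that, given factorizations and saturation hypotheses, the approximation axioms yield an equivalence of simplicial localizations.

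Suppose now that $F$ preserves finite colimits and that both quasicategories have them. Cisinski proved that $F$ is an equivalence if $hF$ is one, or if $F$ satisfies the approximation axioms [C2, §7.6, in particular Theorem 7.6.10, dualized]. Barwick had proved a special case [Ba, Proposition 2.15]. Nguyen, Raptis and Schrade deduced the criterion in terms of $hF$ from an adjoint functor theorem [NRS, §3.3]. Since these results assume all finite colimits, they do not directly apply under (Col).

### What is new

To my knowledge, the following are new:

- Theorem A at this generality, and in particular the redundancy of (Col).
- The direct proof of Cisinski's criterion in Proposition 2, which solves the lifting problem for $\partial\Delta^n\subset\Delta^n$ with no induction on $n$.

The proof of Theorem B retains the idea of Waldhausen, Schlichting and Fiore: form a colimit, then apply the second axiom. We apply it to strict fibres, which are Kan complexes. This removes the need for Quillen's Theorem A and for subdivision.

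None of the approximation results above is used in our proofs. Section 6 compares the arguments and credits the individual devices.

## 2. Conventions and standard facts

An equation $k=g\circ f$ between edges of a quasicategory $\mathcal C$ holds in $h\mathcal C$ if and only if these edges bound a $2$-simplex. Hence a square of edges that commutes in $h\mathcal C$ extends to a map $\Delta^1\times\Delta^1\to\mathcal C$.

A *cocone* on $u\colon K\to\mathcal C$ is an extension of $u$ to $K^\triangleright=K\star\Delta^0$, that is, a vertex of $\mathcal C_{u/}$. A *colimit* is an initial cocone. An *isofibration* is an inner fibration $F\colon\mathcal A\to\mathcal B$ such that each equivalence $Fa\to b$ lifts to an equivalence with source $a$.

A *Waldhausen quasicategory* is a quasicategory with a zero object and a class of morphisms called cofibrations, subject to two conditions [Ba, Definition 2.7; Fi, §3.1]:

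- The cofibrations are the edges representing a subcategory of the homotopy category. This subcategory contains all isomorphisms and all maps out of zero objects.
- Pushouts of cofibrations along arbitrary morphisms exist and are cofibrations.

A functor is *exact* if it preserves zero objects, cofibrations and these pushouts.

Besides elementary homotopy theory, we use four foundational facts. In each, $F\colon\mathcal A\to\mathcal B$ is a functor of quasicategories.

**(F1)** $F$ factors as an equivalence followed by an isofibration [HTT, Theorem 2.2.5.1, Corollary 2.4.6.5].

**(F2)** If $F$ is an inner fibration and $u\colon K\to\mathcal A$ is a diagram, then
$$\mathcal A_{u/}\longrightarrow\mathcal A\times_{\mathcal B}\mathcal B_{Fu/}$$
is a left fibration [HTT, Proposition 2.1.2.1]. In particular, edges lift along it with prescribed source.

**(F3)** (Joyal) Let $F$ be an inner fibration and $m\ge2$. A lifting problem for $\Lambda^m_m\subset\Delta^m$ against $F$ has a solution if the edge $\{m-1,m\}$ maps to an equivalence in $\mathcal A$ [Jo, Theorem 2.2, dualized]. As a consequence, if $F$ is an isofibration, then $F^\simeq$ is a Kan fibration [Ker, Tag 01EZ].

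**(F4)** If $\mathcal A$ has an initial object and pushouts, and $F$ preserves them, then $\mathcal A$ has all finite colimits and $F$ preserves them [HTT, Corollaries 4.4.2.4 and 4.4.2.5].

The hypotheses and conclusions of Proposition 2 and Theorem B are invariant under replacing $\mathcal A$ by an equivalent quasicategory. By (F1), we may therefore assume in their proofs that $F$ is an isofibration.

## 3. Lifting cocones

**Lemma 1.** *Let $F\colon\mathcal A\to\mathcal B$ be an isofibration satisfying (Pre-App 2). Suppose $u\colon K\to\mathcal A$ has a colimit that $F$ preserves. Then every cocone $\lambda$ on $Fu$ equals $F\mu$ for some cocone $\mu$ on $u$.*

*Proof.* First, every edge $g\colon Fa\to b$ lifts to an edge with source $a$. Indeed, (Pre-App 2) gives a $2$-simplex exhibiting $g$ as a composite of $Ff\colon Fa\to Fa'$ and an equivalence $w$. Lift $w$ to an edge $\tilde w$ with source $a'$. Fill the inner horn $(f,\tilde w)$ over that $2$-simplex and take the third edge.

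Now let $\bar u$ be a colimit cocone on $u$, with apex $p$. Since $F\bar u$ is initial in $\mathcal B_{Fu/}$, there is an edge $\alpha\colon F\bar u\to\lambda$. Lift its image in $\mathcal B$ to an edge $e$ with source $p$. Then $(e,\alpha)$ is an edge of $\mathcal A\times_{\mathcal B}\mathcal B_{Fu/}$ starting at the image of $\bar u$. By (F2) it lifts to an edge $\bar u\to\mu$, and $F\mu=\lambda$. ∎

**Proposition 2** (Cisinski's criterion). *Suppose $\mathcal A$ has finite colimits, and $F\colon\mathcal A\to\mathcal B$ preserves them and satisfies (App 1) and (Pre-App 2). Then $F$ is an equivalence.*

*Proof.* We may assume that $F$ is an isofibration. We show that it is a trivial fibration. Let $u\colon\partial\Delta^n\to\mathcal A$ be given, together with an extension $\sigma\colon\Delta^n\to\mathcal B$ of $Fu$.

If $n=0$, then $\sigma$ is a cocone on the empty diagram, and Lemma 1 lifts it.

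If $n\ge1$, we use the identification
$$(\partial\Delta^n)^\triangleright=\Lambda^{n+1}_{n+1}\ \subset\ \Delta^{n+1}.$$
The restriction of the degenerate simplex $s_n\sigma$ to this horn is a cocone on $Fu$. Lemma 1 lifts it to a map $\mu\colon\Lambda^{n+1}_{n+1}\to\mathcal A$ extending $u$. The edge $\mu|_{\{n,n+1\}}$ lies over a degenerate edge, so it is an equivalence by (App 1).

By (F3), $\mu$ extends to an $(n+1)$-simplex $\tau$ with $F\tau=s_n\sigma$. The face $d_{n+1}\tau$ has boundary $u$ and image $d_{n+1}s_n\sigma=\sigma$. ∎

## 4. Proof of Theorem A

**Step 1: every morphism $f\colon x\to y$ of $\mathcal A$ is a cofibration.** All equations in this step are in homotopy categories.

By (App 2), we have $Ff=w\circ Fc$, where $c\colon x\to z$ is a cofibration and $w\colon Fz\to Fy$ is invertible. Form the pushout in $\mathcal A$:
$$
\begin{array}{ccc}
x&\xrightarrow{\ c\ }&z\\
{\scriptstyle f}\big\downarrow&&\big\downarrow{\scriptstyle j}\\
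y&\xrightarrow{\ i\ }&p.
\end{array}
$$
Since $F$ preserves this pushout, there is a morphism $r\colon Fp\to Fy$ with $r\circ Fi=1$ and $r\circ Fj=w$. By (App 2) again, $r=v\circ Fg$ for some $g\colon p\to q$ and some invertible $v$. Thus
$$F(gi)=v^{-1},\qquad F(gj)=v^{-1}w.$$
By (App 1), both $gi$ and $gj$ are invertible. Since $i\circ f=j\circ c$, we obtain $f=(gi)^{-1}\circ(gj)\circ c$, which is a cofibration.

**Step 2: $F$ is an equivalence.** By Step 1 and exactness, $\mathcal A$ has an initial object and all pushouts, and $F$ preserves them. By (F4) and Proposition 2, $F$ is an equivalence.

Every arrow of $h\mathcal B$ is therefore isomorphic to the image of an arrow of $h\mathcal A$, and so is a cofibration. This proves (1) and (2).

**Step 3: $K$-theory.** Recall the definitions [Fi, §3.2]. The quasicategory $S_n\mathcal C$ is the full subcategory of $\operatorname{Fun}(N\mathrm{Ar}[n],\mathcal C)$ on the diagrams $X$ such that, for all $i\le j\le k$:

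- $X_{jj}$ is a zero object;
- $X_{ij}\to X_{ik}$ is a cofibration;
- the square on $X_{ij},X_{ik},X_{jj},X_{jk}$ is a pushout.

A map $X\to Y$ in $S_n\mathcal C$ is a cofibration if all the maps $X_{0j}\to Y_{0j}$ and $X_{0j}\sqcup_{X_{0,j-1}}Y_{0,j-1}\to Y_{0j}$ are cofibrations. The $m$-th space of the $K$-theory spectrum is
$$\mathbf K_m(\mathcal C)=|(S_\bullet\cdots S_\bullet\mathcal C)^\simeq|,$$
with $m$ copies of $S_\bullet$.

By (1), all the cofibration conditions in these definitions are vacuous for $\mathcal A$ and $\mathcal B$. The remaining conditions are invariant under equivalence of diagrams, and the equivalence $F$ preserves and reflects them. So $S_nF$ is again an equivalence between Waldhausen quasicategories in which every morphism is a cofibration.

Iterating, each $S_{n_1}\cdots S_{n_m}F$ is an equivalence, and hence induces a homotopy equivalence of maximal Kan subcomplexes. A degreewise weak equivalence of multisimplicial sets realizes to a weak equivalence [GJ, §IV.1]. Thus $\mathbf K_m(F)$ is a weak equivalence for every $m\ge0$. ∎

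## 5. Proof of Theorem B

We may assume that $F$ is an isofibration, so that $F^\simeq$ is a Kan fibration by (F3). It suffices to show that its fibres are weakly contractible.

Fix an object $b$ of $\mathcal B$ and put $W=\mathcal A\times_{\mathcal B}\{b\}$. By (App 1), every edge of $W$ is an equivalence in $\mathcal A$. So $W$ is the fibre of $F^\simeq$ over $b$, and in particular it is a Kan complex.

*$W$ is nonempty and connected.* By essential surjectivity there is an equivalence $Fa\to b$, and any lift of it ends in $W$. Given vertices $x,y\in W$, fullness gives an edge $e\colon x\to y$ with $1_b\circ Fe=1_b$ in $h\mathcal B$. Fill the inner horn $(e,1_y)$ over a $2$-simplex witnessing this equation. The third edge joins $x$ to $y$ in $W$.

*Every map $S^n\to|W|$ with $n\ge1$ is null-homotopic.* Order the set $P=\{0,\dots,n\}\times\{+,-\}$ by declaring $(i,\epsilon)<(j,\delta)$ if and only if $i<j$. This is a connected finite poset. Its nerve triangulates $S^n$ as the boundary of the cross-polytope.

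Since $W$ is a Kan complex, the given map is homotopic to the realization of a simplicial map $u\colon NP\to W$. By (Col), Lemma 1 applies to $u$, viewed as a diagram in $\mathcal A$. Lift the constant cocone at $b$. The lift is a map $(NP)^\triangleright\to W$ extending $u$, so $|u|$ is null-homotopic. ∎

## 6. Comparison, credit and scope

**Comparison.** Fiore deduces the $K$-theory statement by applying Theorem B to every $S_nF$. That proof uses the following ingredients, none of which is needed above:

- Quillen's Theorem A for quasicategories [Fi, Theorem 5.6];
- a contractibility criterion proved with $\mathrm{Ex}^\infty$ and iterated subdivision [Fi, Proposition 5.7];
- the comparison of $S_n\mathcal C$ with sequences of cofibrations [Fi, Propositions 3.7 and 3.8];
- an induction showing that $S_nF$ inherits the approximation axioms [Fi, Proposition 4.15];
- the $\Omega$-spectrum property of $\mathbf K$, which rests on the Additivity Theorem.

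When all finite colimits exist and are preserved, one can instead argue through [NRS]. One must first show that $hF$ is an equivalence. Their argument then constructs finite (co)limits in comma categories, promotes homotopy-universal objects to universal ones, and assembles these into an adjoint, whose unit and counit are invertible. Lemma 1 and Proposition 2 replace all of these steps.

**Credit.** Step 1 adapts the argument of [Fi, Lemma 4.4], credited there to Raptis, using a pushout in place of a coproduct. Szumiło [Sz, §1] treats approximation as a lifting property for fibrations of cofibration categories. Filling a simplex boundary by coning it off to an outer horn is a known device; see for example [NRS, Proposition 2.1.1].

**Scope.** Fiore also considers a weaker axiom, *Cofibration App 2*, which asks only that cofibrations $Fa\rightarrowtail b$ be factored. It cannot replace (App 2) in Theorem A, as the following example shows.

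Let $\mathcal A$ be the quasicategory of finite sums of copies of the sphere spectrum $\mathbb S$, and let $F\colon\mathcal A\to N(h\mathcal A)$ be the canonical functor. On both sides, take as cofibrations the maps isomorphic to summand inclusions $x\to x\oplus y$. The pushout of such a map along $x\to x'$ is $x'\oplus y$ on both sides, so $F$ is exact. Since $hF$ is the identity, (App 1) and Cofibration App 2 hold. But
$$\pi_2(\mathcal A^\simeq,\mathbb S)=\pi_1\mathbb S=\mathbb Z/2,$$
whereas $N(h\mathcal A)^\simeq$ is a $1$-type. So $F^\simeq$ is not an equivalence.

This example also satisfies the fullness hypotheses of [Fi, Theorem 4.18], because a commutative ladder in $h\mathcal A$ lifts to $\mathcal A$ one square at a time. That variant therefore needs a further hypothesis. The introduction of [Fi] includes a colimit hypothesis on the subcategory of cofibrations, which the displayed theorem omits. We do not treat that variant here.
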